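\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}

\title{The Gelfand problem for rough convolution kernels and generalized fractional integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The resolvent kernel of a finite convolution operator is an exponential, up to a controlled error, when the symbol takes the corresponding values only once in a half-plane. We turn this remark into a qualitative criterion for such an operator to have the same invariant subspaces and the same commutant as the integration operator. The criterion involves no smoothness. It applies to every complex kernel with a non-zero scaling limit at the origin along some sequence of scales, to every positive kernel comparable to a monotone one that does not vanish to infinite order, and to the fractional integrals associated to large classes of Bernstein functions, including all unbounded special ones. Under a mild integrability condition, these kernels generate the Volterra algebra. We then construct two positive kernels whose primitive is equivalent to $t$ at the origin. The first operator is unicellular on no $L^p$ space. The second is unicellular on $L^2$ but not on $L^1$, so that unicellularity on $L^2$ is strictly weaker than generation of the Volterra algebra.
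\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The integration operator $Jf(t)=\int_0^tf(s)ds$ is the simplest of the finite convolution operators
\begin{equation}\label{eq:K}
\K f(t)=k*f(t)=\int_0^tk(t-s)f(s)ds,\qquad 0<t<T,
\end{equation}
where $k\in L^1(0,T)$. These operators act on $L^p(0,T)$, $1\le p<\infty$, and are a classical testing ground for non-self-adjoint spectral theory, for which we refer to the monographs \cite{Dales,GK,Nik}. They all leave invariant the subspaces $L^p(a,T)$, $0\le a\le T$, of functions vanishing on $(0,a)$, and they are called \emph{unicellular} when there is no other closed invariant subspace. In answer to a question of Gelfand \cite{Gelfand}, Agmon \cite{Agmon}, Brodskii \cite{Brodskii} and Donoghue \cite{Donoghue} proved that $J$ is unicellular. Sarason \cite{Sarason} showed later that the commutant of $J$ on $L^2(0,T)$ is the weakly closed algebra generated by $J$.

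Deciding which other kernels behave in this way is an old problem, see Ginsberg and Newman \cite{GN} and Frankfurt and Rovnyak \cite{FR,FR2}. It has an algebraic counterpart. One says that $k$ \emph{generates the Volterra algebra} if its convolution powers $k^{*n}$, $n\ge1$, span a dense subspace of $L^1(0,T)$. In this case $J$ is a norm limit of polynomials in $\K$, and $\K$ is unicellular for every $p$. The condition $0\in\supp k$ is necessary, and it is known since \cite{GN} that it is not sufficient. The positive results of which we are aware rest either on some smoothness of the kernel, measured against a power function, as in \cite{GN} and in the similarity theorems of Kalisch \cite{Kalisch} and Malamud \cite{Malamud}, or on global mapping properties of its Laplace transform, as in \cite{FR}. The thesis of Potts \cite{Potts} records the general problem as open, studies the links between cyclicity, unicellularity and generation, and gives further kernels that are not generators. This leaves two basic questions.
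\begin{enumerate}
\item\label{Q1} Is $\K$ unicellular when its kernel has no smoothness, and is merely monotone, or asymptotically homogeneous at the origin?
\item\label{Q2} For a positive kernel, is the matter decided by the size of $\int_0^tk(s)ds$ for small $t$, and does unicellularity on $L^2$ imply that $k$ generates the Volterra algebra?
\end{enumerate}
We show that the answer to \eqref{Q1} is positive, once the kernels vanishing to infinite order at the origin, which include the classical counterexample, are set aside. Both parts of \eqref{Q2} have a negative answer.

Regarding \eqref{Q1}, we follow \cite{GN,FR} in working with the Laplace transform $F$ of the kernel. However, we only ask that the values taken by $F$ on some discs, drifting to infinity in a self-similar fashion, are not taken again in a half-plane containing the disc. Koebe's theorem then yields, with no other information on $F$, a uniform bound for the remainder $R_z$ in
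\[
\frac{F'(z)}{F(\zeta)-F(z)}=\frac1{\zeta-z}+R_z(\zeta).
\]
This is a substitute for the exponential asymptotics of the Mittag-Leffler function, and it is enough to recover $J$ from $\K$. Since the hypothesis is unchanged when $F$ is composed with a M\"obius map, one argument on Bernstein functions deals both with positive kernels and with the potential operators of subordinators. The latter are the integrals of the general fractional calculus, see Kochubei \cite{Kochubei} and Toaldo \cite{Toaldo}. Regarding \eqref{Q2}, we borrow from the theory of measure algebras the idea that a measure on a rationally independent set has mutually singular convolution powers, see \cite[Chapter 5]{RudinBook}. We show that, on a bounded interval, this phenomenon survives a sufficiently mild smoothing.

We stress that we do not obtain a necessary and sufficient condition valid for all kernels. In particular, we do not classify the kernels vanishing to infinite order, and we do not know whether the fractional integral of every unbounded Bernstein function is unicellular.

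The criterion is established in Section~\ref{sec:sheet}. We verify it in Section~\ref{sec:kernels} for Bernstein functions and for the kernels of question \eqref{Q1}. Section~\ref{sec:counter} contains the two counterexamples, and Section~\ref{sec:examples} describes some deterministic and random kernels, and some fractional integrals, covered by our results.

\section{Symbols with an isolated sheet}\label{sec:sheet}
We fix $T>0$ and write $\C_\sigma=\{z\in\C;\ \Re(z)>\sigma\}$ and $\widehat f(z)=\int_0^\infty e^{-zt}f(t)dt$. Unless stated otherwise, functions on $(0,T)$ are extended by $0$. Let $\HH$ be the algebra of functions that are bounded and holomorphic on $\C_\sigma$ for some $\sigma\ge0$, two functions being identified if they agree on some such half-plane. We set $\|F\|_\sigma=\sup_{\C_\sigma}|F|$ and
\[
\HH_0=\{F\in\HH;\ \lim_{\sigma\to\infty}\|F\|_\sigma=0\}.
\]
For $F\in\HH$ and $f\in L^2(0,T)$, the Paley--Wiener theorem shows that $F\widehat f$ is the Laplace transform of a locally square integrable function, whose restriction to $(0,T)$ is denoted by $V_Ff$. The same theorem shows that $V_F$ leaves each $L^2(a,T)$ invariant, that $V_FV_G=V_{FG}$, and that $\|V_F\|\le e^{\sigma T}\|F\|_\sigma$. If $e^{-\sigma t}k(t)$ is integrable on $(0,\infty)$ for some $\sigma$, then $\widehat k\in\HH_0$ and $V_{\widehat k}$ is the operator $\K$ of \eqref{eq:K}. In particular, $J=V_{1/z}$. Finally, $\Alg(A)$ stands for the closure of the polynomials in $A$ in the weak operator topology.

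\begin{definition}
A function $F$, holomorphic on a right half-plane, has an isolated sheet if there exist $\sigma>0$, an open disc $D\subset\C_\sigma$ and a sequence of positive numbers $x_j\to\infty$ such that, for all $j$,
\begin{equation}\label{eq:sheet}
F(x_j\zeta)\neq F(x_jz)\quad\text{whenever } z\in D \text{ and } \zeta\in\C_\sigma\setminus\{z\}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:sheet}
Assume that $F\in\HH_0$ has an isolated sheet.
\begin{enumerate}[(i)]
\item\label{it:alg} $V_G\in\Alg(V_F)$ for every $G\in\HH$.
\item\label{it:uni} $V_F$ is unicellular on $L^2(0,T)$, and its commutant is $\Alg(V_F)=\Alg(J)$.
\item\label{it:Lp} If moreover $V_F$ is the convolution by a kernel $k\in L^q(0,T)$ for some $q>1$, then $\K$ is unicellular on $L^p(0,T)$ for all $1\le p<\infty$, and $k$ generates the Volterra algebra.
\end{enumerate}
\end{theorem}

Every symbol that is univalent on some right half-plane satisfies \eqref{eq:sheet}, whatever its boundary behaviour. Before turning to the proof, we test the definition on two classical kernels.

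\begin{example}[Riemann--Liouville integrals]
Let $F(z)=z^{-\alpha}$ with $\alpha>0$. If $F(\zeta)=F(z)$, then $|\zeta|=|z|$. When $z$ is close to $1$ and $\Re(\zeta)>\sigma$, with $\sigma<1$ close to $1$, this forces $\zeta$ to be close to $1$, and hence $\zeta=z$. Thus $F$ has an isolated sheet, although it is univalent on no right half-plane when $\alpha>2$.
\end{example}

\begin{example}[A flat kernel]\label{ex:flat}
Let $k(t)=t^{-3/2}e^{-1/t}$, which is increasing on $(0,2/3)$. Then $\widehat k(z)=\sqrt\pi e^{-2\sqrt z}$, and $k^{*n}$ is a multiple of $t^{-3/2}e^{-n^2/t}$. By M\"untz's theorem in the variable $e^{-1/t}$, the kernel $k$ is not a generator. Accordingly, for any fixed disc $D\subset\C_0$, $\widehat k$ is not univalent on $xD$ when $x$ is large.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sheet}]
A weakly continuous linear functional on the operators of $L^2(0,T)$ has the form $\Lambda(A)=\sum_{m=1}^N\int_0^TAf_m(t)g_m(t)dt$ with $f_m,g_m\in L^2(0,T)$. By the Hahn--Banach theorem, item \eqref{it:alg} follows if we show that
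\begin{equation}\label{eq:annih}
\Lambda(V_F^n)=0\quad\text{for all } n\ge0
\end{equation}
implies $\Lambda(V_G)=0$ for all $G\in\HH$. We introduce
\[
h(u)=\sum_{m=1}^N\int_\R f_m(s)g_m(s+u)ds,\qquad H(z)=\int_\R e^{zu}h(u)du=\sum_{m=1}^N\widehat f_m(z)\widehat g_m(-z).
\]
The function $h$ is continuous with compact support, and we set $\ell=\max(\{0\}\cup\supp h)$. Then $H_0(z)=e^{-\ell z}H(z)$ is the Laplace transform of $h(\ell-\cdot)$, which is supported in $[0,\infty)$. It is thus bounded on $\overline{\C}_0$, and it is integrable on $i\R$ by Plancherel's theorem and the Cauchy--Schwarz inequality. Being the Poisson integral of its boundary values, it satisfies
\begin{equation}\label{eq:H1}
C:=\sup_{x\ge0}\frac1{2\pi}\int_\R|H_0(x+iy)|dy<\infty .
\end{equation}
If $G$ is bounded and holomorphic on $\C_\tau$, $\tau\ge0$, Parseval's formula gives, for $x>\tau$,
\begin{equation}\label{eq:Parseval}
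\Lambda(V_G)=\frac1{2\pi}\int_\R G(x+iy)H(x+iy)dy,\qquad\text{and hence}\qquad|\Lambda(V_G)|\le Ce^{\ell\tau}\|G\|_\tau .
\end{equation}
When $\ell=0$, the function $GH$ belongs to the Hardy space $H^1(\C_\tau)$ by \eqref{eq:H1}, so that the integral vanishes and we are done. We now assume that $\ell>0$ and seek a contradiction.

Shrinking the disc and dropping finitely many indices, we may suppose that $D=B(z_0,2r)$, that $\overline D\subset\C_\sigma$, and that $F$ is holomorphic on each $\C_{\sigma x_j}$. Let $B$ be the closed disc of centre $z_0$ and radius $r$, and fix $z\in x_jB$. By \eqref{eq:sheet}, $F$ is univalent on $B(z,rx_j)$. By Koebe's one-quarter theorem, the image of this disc contains $B(F(z),rx_j|F'(z)|/4)$. By \eqref{eq:sheet} again, no other point of $\C_{\sigma x_j}$ is mapped into this image. Consequently, the function
\[
R_z(\zeta)=\frac{F'(z)}{F(\zeta)-F(z)}-\frac1{\zeta-z}
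\]
is holomorphic on $\C_{\sigma x_j}$, and it is bounded by $4/(rx_j)+1/(rx_j)$ outside $B(z,rx_j)$. The maximum principle yields
\begin{equation}\label{eq:R}
\|R_z\|_{\sigma x_j}\le\frac5{rx_j}.
\end{equation}
Suppose that $w=F(z)\neq0$, which excludes at most one point of $x_jB$. As $F\in\HH_0$, the series $(F-w)^{-1}=-\sum_{n\ge0}w^{-n-1}F^n$ converges uniformly on some right half-plane, and \eqref{eq:annih} gives $\Lambda(V_{1/(F-w)})=0$. On the other hand, $\zeta\mapsto(\zeta-z)^{-1}$ is the symbol of the convolution by $e^{zu}$, on which $\Lambda$ takes the value $\int_0^\ell e^{zu}h(u)du$. We deduce from \eqref{eq:Parseval} and \eqref{eq:R} that
\[
\left|\int_0^\ell e^{zu}h(u)du\right|=|\Lambda(V_{R_z})|\le\frac{5C}{rx_j}e^{\ell\sigma x_j}.
\]
By continuity, the bound on the integral holds for all $z\in x_jB$. The negative values of $u$ contribute at most $\|h\|_1$ to $|H(z)|$, and $\Re(z)\ge(\sigma+r)x_j$ on $x_jB$. There is therefore a constant $C'$, independent of $j$, such that
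\begin{equation}\label{eq:small}
|H_0|\le C'\ \text{ on }\overline{\C}_0\qquad\text{and}\qquad|H_0|\le C'e^{-\ell rx_j}\ \text{ on } x_jB .
\end{equation}
Next, consider the Green function of $\C_0$ with pole at $z_0$,
\[
\gamma(\zeta)=\frac12\log\left(1+\frac{4\Re(\zeta)\Re(z_0)}{|\zeta-z_0|^2}\right),
\]
and let $\gamma^*$ be its maximum on $\partial B$. The function $\log|H_0(z)|+\ell rx_j\gamma(z/x_j)/\gamma^*$ is subharmonic and bounded above on $\C_0\setminus x_jB$. By \eqref{eq:small}, it is at most $\log C'$ at every finite boundary point, and hence throughout this domain. Fixing $z\in\C_0$ and letting $j\to\infty$, we get
\[
|H_0(z)|\le C'e^{-\varepsilon\Re(z)},\qquad\text{where }\ \varepsilon=\frac{2\ell r\Re(z_0)}{\gamma^*|z_0|^2}>0.
\]
The Paley--Wiener theorem, applied to $e^{\varepsilon z}H_0(z)/(1+z)$, shows that $h(\ell-\cdot)$ vanishes on $[0,\varepsilon]$. This contradicts the definition of $\ell$ and proves item \eqref{it:alg}.

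In particular $J\in\Alg(V_F)$. Every closed invariant subspace of $V_F$ is thus invariant under $J$, and is one of the $L^2(a,T)$. Likewise, an operator commuting with $V_F$ commutes with $J$. By Sarason's theorem, recalled in the introduction, it belongs to $\Alg(J)$. Since $\Alg(J)\subset\Alg(V_F)$, and the latter algebra lies in the commutant of $V_F$, item \eqref{it:uni} follows.

For item \eqref{it:Lp}, we use Titchmarsh's theorem \cite{Titchmarsh}, which states that the left endpoints of the supports of locally integrable functions on $[0,\infty)$ add up under convolution. Since $\Alg(V_F)$ has infinite dimension, $\K$ is not nilpotent, and so $0\in\supp k$. By Young's inequality, $k^{*N}$ is bounded on $(0,T)$ for some $N$. Let $\mathcal M\subset L^p(0,T)$ be closed and invariant, take a non-zero $f\in\mathcal M$, and put $a=\min\supp f$. Let $g$ be an element of the dual space annihilating $\mathcal M$. The functions $f_1=\K^Nf$ and $g_1(s)=\int_s^Tk^{*N}(t-s)g(t)dt$ are bounded, $\min\supp f_1=a$, and $g_1$ annihilates every $\K^nf_1$. By item \eqref{it:uni}, these iterates span $L^2(a,T)$, so that $g_1=0$ on $(a,T)$. Titchmarsh's theorem, after reversing time, gives $g=0$ on $(a,T)$. Hence $L^p(a,T)\subset\mathcal M$, and unicellularity follows by taking the infimum of $a$ over $f\in\mathcal M$. Finally, the closed span of the $k^{*n}$ in $L^1(0,T)$ is invariant and contains $k$, so it is the whole space.
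\end{proof}

\section{Bernstein functions and rough kernels}\label{sec:kernels}
We now look for isolated sheets. We start with a non-constant Bernstein function
\begin{equation}\label{eq:Bern}
\phi(z)=dz+\int_{(0,\infty)}(1-e^{-zt})\Pi(dt),\qquad\Re(z)>0,
\end{equation}
where $d\ge0$ and $\Pi$ is a positive measure integrating $1\wedge t$, see \cite{SSV}. It is plain from \eqref{eq:Bern} that
\begin{equation}\label{eq:basic}
\Re(\phi(z))\ge\phi(\Re(z))\qquad\text{and}\qquad|\phi'(z)|\le\phi'(\Re(z)).
\end{equation}

\begin{proposition}\label{prop:Bern}
The function $\phi$ has an isolated sheet in each of the following cases.
\begin{enumerate}[(i)]
\item\label{it:drift} $d>0$.
\item\label{it:mon} $\Pi$ has a non-increasing density.
\item\label{it:Cramer} The following condition of Cram\'er type holds:
\begin{equation}\label{eq:Cramer}
\limsup_{x\to\infty}\ \inf_{y\ge x}\ \frac1{x\phi'(x)}\int_{(0,1/x]}(1-\cos yt)\Pi(dt)>0.
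\end{equation}
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:two}
Property \eqref{eq:sheet} is preserved when the function is followed by a M\"obius map. The proposition therefore applies to the symbol $1/\phi$. It also applies to the symbol of a non-negative kernel $k\in L^1(0,T)$, since $\widehat k(0)-\widehat k$ is of the form \eqref{eq:Bern} with $d=0$ and $\Pi(dt)=k(t)dt$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:Bern}]
A holomorphic function whose derivative has positive real part on a convex domain is univalent there. If $d>0$, then $|\phi'-d|<d$ on some right half-plane, which settles item \eqref{it:drift}. We assume from now on that $d=0$.

For $x>0$, let $\psi(z)=\phi(xz)/(x\phi'(x))$. This is a Bernstein function, whose L\'evy measure we denote by $\Pi_x$, and $|\psi'|\le\psi'(1)=1$ on $\C_1$. We claim that there is $c\in(0,1)$ such that, along a sequence $x\to\infty$,
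\begin{equation}\label{eq:star}
\psi'(3)\ge c\qquad\text{and}\qquad|\psi(\xi+iy)-\psi(\xi)|\ge c(1\wedge y^2),\quad1\le\xi\le3,\ y\in\R .
\end{equation}
By symmetry, it is enough to consider $y>0$. Under \eqref{eq:Cramer}, there are $\delta>0$ and arbitrarily large $x$ such that $\int_{(0,1]}(1-\cos yt)\Pi_x(dt)\ge\delta$ for all $y\ge1$. For $y,t\in(0,1]$, the concavity of the sine gives $1-\cos yt\ge y^2(1-\cos t)$. Hence
\[
\Re(\psi(\xi+iy))-\psi(\xi)=\int_{(0,\infty)}(1-\cos yt)e^{-\xi t}\Pi_x(dt)\ge e^{-3}\delta(1\wedge y^2).
\]
Since $t\ge1-\cos t$, we also have $\psi'(3)\ge e^{-3}\delta$, and \eqref{eq:star} holds.

In case \eqref{it:mon}, any $x$ will do. Let $\pi$ be the non-increasing density of $\Pi_x$. For $\xi\ge1$, we have
\[
\psi'(\xi)=\xi^{-2}\int_0^\infty te^{-t}\pi(t/\xi)dt\ge\xi^{-2}.
\]
Fix $\xi\in[1,3]$ and write $e^{-\xi t}\pi(t)=m((t,\infty))$ a.e., with $m$ a positive measure. The function
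\[
S(v)=\int_0^v(1-\cos s+\sin s)ds=v-\sin v+1-\cos v
\]
satisfies $S(v)\ge c_0(v\wedge v^2)$ for all $v\ge0$, with an absolute constant $c_0>0$. The sum of the real and imaginary parts of $\psi(\xi+iy)-\psi(\xi)$ is therefore
\[
\int_0^\infty\frac{S(ya)}{y}m(da)\ge c_0(1\wedge y)\int_0^\infty(a\wedge a^2)m(da)\ge c_0(1\wedge y)\psi'(\xi+1)\ge\frac{c_0}{16}(1\wedge y^2),
\]
where we used $a\wedge a^2\ge\int_0^ate^{-t}dt$. This proves \eqref{eq:star} in this case too.

It remains to deduce \eqref{eq:sheet} from \eqref{eq:star}. By Cauchy's estimate, $|\psi''|\le2$ on $B(2,1/2)$. As $\psi'(2)\ge c$, the function $\psi$ is univalent on $B(2,c/2)$. Let $0<\varepsilon<c/2$, and suppose that $\psi(\zeta)=\psi(z)$ with $|z-2|<\varepsilon$ and $\zeta=\xi+iy$, $\xi>2-\varepsilon$. By \eqref{eq:basic},
\[
\psi(2)-\varepsilon\le\psi(\xi)\le\Re(\psi(z))\le\psi(2)+\varepsilon .
\]
Since $\psi$ increases and $\psi'\ge c$ on $[1,3]$, we obtain $|\xi-2|\le\varepsilon/c$. Moreover $|\psi(\zeta)-\psi(\xi)|\le2\varepsilon$, whence $y^2\le2\varepsilon/c$ by \eqref{eq:star}. For $\varepsilon$ small enough, depending only on $c$, both $\zeta$ and $z$ lie in $B(2,c/2)$, and so $\zeta=z$. This is \eqref{eq:sheet} with $\sigma=2-\varepsilon$ and $D=B(2,\varepsilon)$.
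\end{proof}

We turn to question \eqref{Q1}. Let $k$ be a complex function such that $e^{-\sigma t}k(t)$ is integrable on $(0,\infty)$ for some $\sigma$. We say that $k$ has a \emph{tangent at the origin} if there are $r_j\downarrow0$ and $c_j\in\C$ such that $c_jk(r_j\,\cdot)$ converges in $L^1((0,\infty),e^{-t}dt)$ to a non-zero limit. This limit need not be a power function, and it may depend on the sequence. A non-negative kernel is called \emph{flat} if $\int_0^tk(s)ds=O(t^N)$ as $t\downarrow0$ for every $N$.

\begin{theorem}\label{thm:kernels}
The symbol $\widehat k$ has an isolated sheet in each of the following cases.
\begin{enumerate}[(i)]
\item\label{it:tangent} $k$ has a tangent at the origin.
\item\label{it:monotone} $k\in L^1(0,T)$ is not flat, and $m\le k\le Cm$ on $(0,T)$ for some constant $C$ and some non-negative monotone function $m$.
\item\label{it:density} $k\in L^1(0,T)$ is non-negative and, for some $\alpha,c>0$, we have $\int_0^tk(s)ds=O(t^\alpha)$ as $t\downarrow 0$, while the set $\{t;\ k(t)\ge ct^{\alpha-1}\}$ has positive upper density at $0$.
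\end{enumerate}
In all these cases, $\K$ is unicellular on $L^2(0,T)$ and its commutant is $\Alg(J)$. If in addition $k\in L^q(0,T)$ for some $q>1$, then $k$ generates the Volterra algebra.
\end{theorem}

\begin{remark}
A non-zero, non-negative and non-increasing kernel is never flat, so that item \eqref{it:monotone} covers all of them. For non-decreasing kernels, Example~\ref{ex:flat} shows that the exclusion of flat kernels cannot simply be dropped. Theorem~\ref{thm:counter} below shows the same for the density condition in item \eqref{it:density}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}]
The last two assertions come from Theorem~\ref{thm:sheet}. In case \eqref{it:tangent}, put $x_j=1/r_j$. The functions $\psi_j(z)=c_jx_j\widehat k(x_jz)$ converge uniformly on $\C_1$ to the Laplace transform $\psi$ of the tangent. We have $\psi\not\equiv0$ and, by the Riemann--Lebesgue lemma, $\psi(z)\to0$ as $|z|\to\infty$ in $\C_1$.

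We first find a value of $\psi$ that has a single rightmost preimage. The critical values of $\psi$ are countable, so we may pick a non-critical value $w_1\neq0$ in the open set $\psi(\C_2)$. We then pick $\tau\in(1,2)$ such that $\psi\ne w_1$ on the line $\Re(z)=\tau$. The preimages of $w_1$ in $\overline{\C}_\tau$ are simple and finite in number. For $w$ in a small disc around $w_1$, not containing $0$, the solutions of $\psi(\zeta)=w$ in $\overline{\C}_\tau$ are thus given by distinct holomorphic functions $\zeta_1(w),\dots,\zeta_N(w)$ with values in $\C_\tau$. If $\Re(\zeta_l-\zeta_m)$ vanished identically for some $l\neq m$, then $\zeta_l-\zeta_m$ would be a constant $i\omega$ with $\omega\in\R\setminus\{0\}$. By analytic continuation, $\psi$ would have period $i\omega$, which is incompatible with its decay. Hence there is $w$ in this disc for which the $\zeta_l(w)$ have distinct real parts. Let $z_0$ be the rightmost one. Then $\psi'(z_0)\ne0$ and, for some $\sigma\in(\tau,\Re(z_0))$, the point $z_0$ is the only preimage of $w$ in $\overline{\C}_\sigma$.

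Choose an open disc $B$ centred at $z_0$, with closure in $\C_\sigma$, on which $|\psi'/\psi'(z_0)-1|\le1/2$. For large $j$, $\psi_j$ is univalent on $B$. Since $w\neq0$, the infimum $\eta$ of $|\psi-w|$ over $\overline{\C}_\sigma\setminus B$ is positive. Let $D\subset B$ be a disc on which $|\psi-w|<\eta/3$. Once $|\psi_j-\psi|<\eta/3$ on $\C_1$, the sets $\psi_j(D)$ and $\psi_j(\C_\sigma\setminus B)$ are disjoint, and \eqref{eq:sheet} follows.

In the two other cases, we check \eqref{eq:Cramer} for $\phi=\widehat k(0)-\widehat k$, see Remark~\ref{rem:two}. Write $U(t)=\int_0^tk(s)ds$ and, with $r=1/x$,
\begin{equation}\label{eq:M}
M(r)=x\phi'(x)=r\int_0^\infty te^{-t}k(rt)dt\le\int_0^\infty te^{-t}U(rt)dt,
\end{equation}
the inequality coming from an integration by parts. It suffices to find $\delta\in(0,1)$ and $r_j\to0$ such that
\begin{equation}\label{eq:P}
\big|\{t\in(0,1);\ r_jk(r_jt)\ge\delta M(r_j)\}\big|\ge\delta .
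\end{equation}
Indeed, for $Y\ge1$, the set of $t\in(0,1)$ such that $Yt$ is within $\delta/10$ of $2\pi\mathbb Z$ has measure at most $(\frac Y{2\pi}+2)\frac{\delta}{5Y}\le\frac\delta2$. Thus \eqref{eq:P} implies that the infimum in \eqref{eq:Cramer}, at $x=1/r_j$, is at least $\frac{\delta^2}2(1-\cos\frac\delta{10})$.

In case \eqref{it:density}, \eqref{eq:M} gives $M(r)=O(r^\alpha)$, and \eqref{eq:P} is immediate. In case \eqref{it:monotone}, we may assume that $k=m$, because \eqref{eq:P} passes, with another $\delta$, to a comparable kernel. We select the scales in the manner of P\'olya peaks. If $k$ is non-increasing, then $tk(t)\le U(t)$ is bounded, and we choose $r_j\in(0,1/j]$ such that $tk(t)\le2r_jk(r_j)$ on $(0,1/j]$. Then $k(r_j)\le k(r_jt)\le2k(r_j)/t$ for $t\le1$, and $k(r_jt)\le k(r_j)$ for $t\ge1$. Hence $M(r_j)\le3r_jk(r_j)$, and \eqref{eq:P} holds. If $k$ is non-decreasing on $(0,T)$, take $N>0$ such that $t^{-N}U(t)$ is unbounded near $0$, and let $s_j$ maximize this function on $[1/j,\infty)$. Then $s_j\to0$ and $U(s_jt)\le(1\vee t^N)U(s_j)$ for all $t>0$. With $r_j=2s_j$, \eqref{eq:M} gives $M(r_j)\le C_NU(s_j)$. Finally, for large $j$ and $t\in(1/2,1)$, we have $r_jk(r_jt)\ge2s_jk(s_j)\ge2U(s_j)$, which yields \eqref{eq:P}.
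\end{proof}

\section{Positive kernels with additional invariant subspaces}\label{sec:counter}
In this section, we take $T=1$ and answer question \eqref{Q2}. We rely on a theorem of Rudin \cite{Rudin}: there is a compact subset of $\R$, linearly independent over $\Q$, that carries a probability measure whose Fourier transform vanishes at infinity. The group generated by such a set is a proper $\sigma$-compact subgroup of $\R$, and so it is Lebesgue null by Steinhaus' theorem. The same is then true of its rational span, and this remains so after adjoining countably many points to the set.

\begin{theorem}\label{thm:counter}
There are non-negative kernels $k_1,k_2\in L^1(0,1)$, satisfying $\int_0^tk_i(s)ds\sim t$ as $t\downarrow0$, with the following properties.
\begin{enumerate}[(i)]
\item\label{it:c1} The convolution by $k_1$ is not unicellular on $L^p(0,1)$ for any $1\le p<\infty$.
\item\label{it:c2} The convolution by $k_2$ is unicellular on $L^2(0,1)$, but not on $L^1(0,1)$.
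\end{enumerate}
In particular, neither kernel generates the Volterra algebra.
\end{theorem}

\begin{proof}
Both kernels are built from a probability measure $\mu$ on a compact set $E\subset[0,1]$ whose rational span is Lebesgue null. For item \eqref{it:c1}, we take $E=\{0\}$ and let $p$ range over $[1,\infty)$. For item \eqref{it:c2}, we take the image of Rudin's measure under a rational affine map, and we consider only $p=1$ until the last paragraph.

Put $b_j=e^{-\sqrt j}$ for $j\ge0$. For $j\ge1$, let $I_j=(b_j,b_{j-1})$ and let $c_j$ be its length. Choose a rational $r_j\in[c_j/4,c_j/2]$ and, inductively, $a_j\in(b_j,b_j+c_j/2)$ outside the rational span of $E\cup\{1,a_1,\dots,a_{j-1}\}$. Let $\mu_j$ be the image of $\mu$ on $E_j=a_j+r_jE\subset I_j$, and define the probability measure $\nu=\sum_{j\ge1}c_j\mu_j$. Denote by $\Sigma_n$ the set of sums of $n$ elements of $\bigcup_jE_j$. Modulo the rational span of $E\cup\{1\}$, such a sum equals $\sum_jn_ja_j$ with $\sum_jn_j=n$. Hence
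\begin{equation}\label{eq:disjoint}
\text{the sets }\Sigma_n,\ n\ge1,\text{ are pairwise disjoint and do not contain }1.
\end{equation}
We call a positive non-increasing sequence $(\delta_j)$ \emph{admissible} if $E_j+[0,\delta_j]\subset I_j$ for all $j$. Given such a sequence, we set
\[
f^{(p)}_t=\delta_j^{-1/p}\one_{[t,t+\delta_j]}\ \text{ for }t\in E_j,\qquad f^{(p)}=\int f^{(p)}_t\nu(dt),\qquad k=f^{(1)}.
\]
Both $k$ and $\nu$ give mass $c_j$ to $I_j$. Since $b_{j-1}/b_j\to1$, we have $\int_0^tk(s)ds\sim\nu((0,t])\sim t$. On $(0,1)$, the iterates $u_n=\K^{n-1}f^{(p)}$ are given by
\begin{equation}\label{eq:un}
u_n=\int G_{\mathbf t}\,\nu^{\otimes n}(d\mathbf t),\qquad G_{\mathbf t}=f^{(p)}_{t_1}*f^{(1)}_{t_2}*\dots*f^{(1)}_{t_n},
\end{equation}
where $G_{\mathbf t}\ge0$ and $\|G_{\mathbf t}\|_p\le1$. We shall choose $(\delta_j)$ so that the $u_n$ have almost disjoint supports.

Let $m_n$ be the infimum of the norm of $u_n$ in $L^p(0,1)$ over all admissible sequences and all the values of $p$ under consideration. We first show that
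\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac ne\,m_n^{1/n}\ge1 .
\end{equation}
Fix $a\in(0,1)$ and let $Q=\{s\in[n^{-2},n^{-1/2}]^n;\ s_1+\dots+s_n\le a\}$. For large $n$, its volume satisfies
\[
|Q|\ge\frac{(a-n^{-1})^n-n(a-n^{-1/2})^n}{n!}=\Big(\frac{ea}n\Big)^ne^{o(n)}.
\]
Let $\mathcal S$ be the set of $\mathbf j=(j_1,\dots,j_n)$ such that the box $I_{\mathbf j}=I_{j_1}\times\dots\times I_{j_n}$ meets $Q$. These boxes have total $\nu^{\otimes n}$-measure at least $|Q|$. If $s\in I_{\mathbf j}\cap Q$ and $n$ is large, then $b_{j_i-1}\le s_i/a$ for each $i$. It follows that $G_{\mathbf t}$ is supported in $[0,1]$ whenever $\mathbf t\in I_{\mathbf j}$ with $\mathbf j\in\mathcal S$. For $p=1$, this already gives $\|u_n\|_1\ge|Q|$.

Suppose now that $E=\{0\}$ and that $p$ is arbitrary. The entries of any $\mathbf j\in\mathcal S$ are at most $1+4\log^2n$. The symmetric set $\mathcal S$ thus splits into at most $(n+1)^{1+4\log^2n}=e^{o(n)}$ classes under permutation of the entries, and one of these classes has mass at least $|Q|e^{-o(n)}$. A fraction at least $1/n$ of this mass comes from tuples whose smallest entry is $j_1$, and all these tuples yield the same function $G$. This function has integral $\delta_{j_1}^{1-1/p}$, and it is supported in an interval of length at most $n\delta_{j_1}$. H\"older's inequality gives $\|G\|_p\ge1/n$, and by positivity $\|u_n\|_p\ge|Q|e^{-o(n)}$. None of the error terms depends on $(\delta_j)$ or on $p$, and \eqref{eq:lower} follows by letting $a\uparrow1$.

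Next, $\widehat\nu(x)\sim1/x$ as $x\to\infty$. For fixed $a\in(0,1)$, Markov's inequality then gives
\[
\nu^{*n}([0,a])\le e^n\widehat\nu(n/a)^n=\Big(\frac{ea}n\Big)^ne^{o(n)},
\]
and a bound of the same form holds for $\nu^{*(n-1)}([0,a])$. Comparing with \eqref{eq:lower}, we find $N\ge9$ and integers $1\le l_n<L_n$, with $l_n\to\infty$, such that, for all $n\ge N$,
\begin{equation}\label{eq:bad}
n\,\nu^{*(n-1)}([0,1-b_{l_n}])+\nu^{*n}([0,1-b_{l_n}])+n\,b_{L_n}\le\frac{2m_n}{n^2}.
\end{equation}
Let $P_n$ be the set of those sums of $n$ elements of $\bigcup_{l_n<j\le L_n}E_j$ that belong to $[1-b_{l_n},1]$. By \eqref{eq:disjoint}, the $P_n$, $n\ge N$, are pairwise disjoint compact subsets of $(1/2,1)$, and only finitely many of them meet any given compact subset of $[0,1)$. Each $P_n$ is therefore at a positive distance $d_n$ from the union of the others.

The numbers $l_n$ and $d_n$ do not depend on $(\delta_j)$ or on $p$. As $l_n\to\infty$, we can now fix an admissible sequence such that $n\delta_{l_n}<d_n$ for all $n\ge N$. This defines $k$, and the sets $A_n=P_n+[0,n\delta_{l_n}]$ are pairwise disjoint. In \eqref{eq:un}, the function $G_{\mathbf t}$ vanishes on $(0,1)\setminus A_n$ unless $t_1+\dots+t_n\le1$ and one of the following occurs: some $t_i$ exceeds $b_{l_n}$, or the sum is less than $1-b_{l_n}$, or some $t_i$ is less than $b_{L_n}$. The measures of these three events are bounded by the three terms in \eqref{eq:bad}. Writing $e_n=u_n/\|u_n\|_p$, we obtain from Minkowski's inequality that
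\[
\|e_n\one_{(0,1)\setminus A_n}\|_p\le2n^{-2}\quad\text{for } n\ge N,\qquad\text{where}\quad\sum_{n\ge N}2n^{-2}\le\frac14 .
\]
Let $v=\sum_{n\ge N}\beta_ne_n$ be a finite sum, and let $\beta_m$ be a coefficient of largest modulus. Then $\|v\one_{A_m}\|_p\ge\frac34|\beta_m|$ and $\|v\one_{(0,1/2)}\|_p\le\frac14|\beta_m|$. Consequently,
\[
\|v\one_{(0,1/2)}\|_p\le\tfrac13\|v\|_p
\]
for every $v$ in the closed span $\mathcal M$ of $(e_n)_{n\ge N}$. Thus $\mathcal M$ is a proper invariant subspace of $L^p(0,1)$. It contains $u_N$ which, by positivity, does not vanish a.e.\ on any interval $(0,\varepsilon)$. Hence $\mathcal M$ is none of the $L^p(a,1)$. This proves item \eqref{it:c1} and the assertion on $L^1$ in item \eqref{it:c2}.

It remains to check \eqref{eq:Cramer} for $\Pi(dt)=k(t)dt$ when $\mu$ comes from Rudin's measure. Unicellularity on $L^2(0,1)$ then follows from Proposition~\ref{prop:Bern} and Theorem~\ref{thm:sheet}. The Fourier transform of $\mu$ vanishes at infinity, so that $\mu$ is not carried by an arithmetic progression and
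\[
\theta=1-\sup_{|y|\ge1/40}|\widehat\mu(iy)|>0.
\]
If $yc_j\ge1/10$, the Fourier transform of $k\one_{I_j}$ at $y$ has modulus at most $c_j|\widehat\mu(ir_jy)|\le(1-\theta)c_j$. If $0<yc_j<1/10$, the oscillation of $\cos yt$ on $I_j$ is at most $1/10$. In both cases,
\[
\int_{I_j}(1-\cos yt)k(t)dt\ge\frac\theta2\int_{I_j}\Big(\frac9{10}-\cos yt\Big)dt .
\]
Take $x=1/b_l$ and $y\ge x$, and sum over $j>l$. Since $\sin v\le v\sin1$ for $v\ge1$, we get
\[
\int_0^{1/x}(1-\cos yt)k(t)dt\ge\frac\theta{2x}\Big(\frac9{10}-\sin1\Big),
\]
and the constant in brackets is positive. By \eqref{eq:M}, we have $x\phi'(x)=O(1/x)$, and \eqref{eq:Cramer} follows.
\end{proof}

\section{Examples}\label{sec:examples}
We close with some applications. Section~\ref{sec:ss} is concerned with kernels having a tangent, which may be complex and nowhere differentiable, and Section~\ref{sec:frac} with operators that are given through their symbol.

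\subsection{Some asymptotically self-similar kernels}\label{sec:ss}
\subsubsection{Perturbed power kernels}
Let $k\in L^1(0,T)$ be of the form
\[
k(t)=t^{\alpha-1}P(\log t)g(t),\qquad\Re(\alpha)>0,
\]
where $P$ is locally integrable, not a.e.\ zero and periodic of period $\tau$, and $g$ is measurable with $g(t)\to1$ as $t\downarrow0$. With $r_j=e^{-j\tau}$, the functions $r_j^{1-\alpha}k(r_jt)$ converge to $t^{\alpha-1}P(\log t)$ in $L^1(e^{-t}dt)$. Indeed, if $g$ is bounded on $(0,\eta)$, dominated convergence applies on $\{r_jt<\eta\}$, and their norm on the complement is at most $r_j^{-\Re(\alpha)}e^{-\eta/r_j}\|k\|_1$. Hence Theorem~\ref{thm:kernels} applies. In particular, every bounded measurable kernel with a non-zero limit at the origin generates the Volterra algebra, however slowly this limit is approached.

\subsubsection{Paths of self-similar processes}
Let $X=(X_t)_{t\ge0}$ be a c\`adl\`ag process that is self-similar of index $H>0$ in the sense of Lamperti \cite{Lamperti}, with $\E|X_1|<\infty$. Its paths belong a.s.\ to the separable space $L^1(e^{-t}dt)$, and its law on this space is invariant under the bounded operator $\Theta f=2^Hf(\cdot/2)$. By Poincar\'e's recurrence theorem, there is a.s.\ a sequence $n_j\to\infty$ such that $\Theta^{n_j}X\to X$. Almost every path that is not identically zero is thus one of its own tangents. Being locally bounded, it generates the Volterra algebra of $(0,T)$ for every $T$. This covers the fractional Brownian motions and the inverse stable subordinators.

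\subsection{Some generalized fractional integrals}\label{sec:frac}
Let $\phi$ be an unbounded Bernstein function of the form \eqref{eq:Bern}. By \eqref{eq:basic}, $1/\phi\in\HH_0$. The fractional integral $I_\phi=V_{1/\phi}$ is the convolution by the potential measure of the subordinator with Laplace exponent $\phi$. By Proposition~\ref{prop:Bern}, it is unicellular on $L^2(0,T)$ when there is a drift. It is also unicellular when the L\'evy density is non-increasing, which is the case for all self-decomposable subordinators. We describe two further classes, and one consequence.

\subsubsection{Special Bernstein functions}
If $z/\phi(z)$ is also a Bernstein function, then the potential measure has a non-increasing density on $(0,\infty)$, see \cite[Chapter 11]{SSV}. It has no atom at $0$ because $\phi$ is unbounded. By Theorem~\ref{thm:kernels}\eqref{it:monotone}, $I_\phi$ is unicellular on $L^2(0,T)$. Note that $\phi$ may grow arbitrarily slowly.

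\subsubsection{Regularly varying Bernstein functions}
Let $\phi$ be regularly varying at infinity with index $\alpha\in(0,1)$. The measure $\Pi$ may be singular, or even purely atomic. Karamata's Tauberian theorem and the monotone density theorem give $\Pi((1/y,\infty))\sim\phi(y)/\Gamma(1-\alpha)$ as $y\to\infty$. Hence there is $c>0$ such that, for large $x$ and all $y\ge x$,
\[
\int_{(0,1/x]}(1-\cos yt)\Pi(dt)\ge\big(1-\cos\tfrac12\big)\Pi\big(\big(\tfrac1{2y},\tfrac1y\big]\big)\ge c\,\phi(y)\ge c\,x\phi'(x).
\]
Thus \eqref{eq:Cramer} holds, and $I_\phi$ is unicellular on $L^2(0,T)$.

\subsubsection{Completeness of the Mittag-Leffler type functions}
Let $L$ be the inverse of the subordinator, and set $\mathcal E_q(t)=\E[e^{-qL_t}]$ for $q>0$. For $\phi(z)=z^\alpha$, this is the Mittag-Leffler function evaluated at $-qt^\alpha$. The Laplace transform of $\mathcal E_q$ is $\frac{\phi(z)}{z(q+\phi(z))}$, see e.g.\ \cite{Toaldo}, so that, on $(0,T)$,
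\[
\mathcal E_q=(1+qI_\phi)^{-1}\one=\sum_{n=0}^\infty(-q)^nI_\phi^n\one ,
\]
which is an entire function of $q$ with values in $L^2(0,T)$. Let $q$ range over a subset of $(0,\infty)$ with a finite accumulation point. A function orthogonal to all the corresponding $\mathcal E_q$ is orthogonal to every $I_\phi^n\one$, and it therefore vanishes when $I_\phi$ is unicellular. For each of the above classes of Bernstein functions, such a family $(\mathcal E_q)$ is thus complete in $L^2(0,T)$.

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon. Sur un probl\`eme de translations. \emph{C. R. Acad. Sci. Paris}, 229:540--542, 1949.

\bibitem{Brodskii} M.~S. Brodskii. On a problem of I.~M. Gelfand. \emph{Uspekhi Mat. Nauk}, 12(2):129--132, 1957.

\bibitem{Dales} H.~G. Dales. \emph{Banach Algebras and Automatic Continuity}. Oxford University Press, 2000.

\bibitem{Donoghue} W.~F. Donoghue. The lattice of invariant subspaces of a completely continuous quasi-nilpotent transformation. \emph{Pacific J. Math.}, 7:1031--1035, 1957.

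\bibitem{FR} R.~Frankfurt and J.~Rovnyak. Finite convolution operators. \emph{J. Math. Anal. Appl.}, 49:347--374, 1975.

\bibitem{FR2} R.~Frankfurt and J.~Rovnyak. Recent results and unsolved problems on finite convolution operators. In \emph{Linear Spaces and Approximation}. Birkh\"auser, 1978.

\bibitem{Gelfand} I.~M. Gelfand. A problem. \emph{Uspekhi Mat. Nauk}, 5:233, 1938.

\bibitem{GN} J.~I. Ginsberg and D.~J. Newman. Generators of certain radical algebras. \emph{J. Approx. Theory}, 3:229--235, 1970.

\bibitem{GK} I.~C. Gohberg and M.~G. Krein. \emph{Theory and Applications of Volterra Operators in Hilbert Space}. American Mathematical Society, 1970.

\bibitem{Kalisch} G.~K. Kalisch. On similarity, reducing manifolds, and unitary equivalence of certain Volterra operators. \emph{Ann. of Math.}, 66:481--494, 1957.

\bibitem{Kochubei} A.~N. Kochubei. General fractional calculus, evolution equations, and renewal processes. \emph{Integral Equations Operator Theory}, 71:583--600, 2011.

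\bibitem{Lamperti} J.~Lamperti. Semi-stable stochastic processes. \emph{Trans. Amer. Math. Soc.}, 104:62--78, 1962.

\bibitem{Malamud} M.~M. Malamud. Similarity of Volterra operators and related questions of the theory of differential equations of fractional order. \emph{Trans. Moscow Math. Soc.}, 55:57--122, 1994.

\bibitem{Nik} N.~K. Nikolskii. \emph{Treatise on the Shift Operator}. Springer, 1986.

\bibitem{Potts} T.~Potts. \emph{Properties of Convolution Operators on $L^p(0,1)$}. PhD thesis, University of York, 2012.

\bibitem{Rudin} W.~Rudin. Fourier--Stieltjes transforms of measures on independent sets. \emph{Bull. Amer. Math. Soc.}, 66:199--202, 1960.

\bibitem{RudinBook} W.~Rudin. \emph{Fourier Analysis on Groups}. Interscience, 1962.

\bibitem{Sarason} D.~Sarason. Generalized interpolation in $H^\infty$. \emph{Trans. Amer. Math. Soc.}, 127:179--203, 1967.

\bibitem{SSV} R.~L. Schilling, R.~Song, and Z.~Vondra\v cek. \emph{Bernstein Functions: Theory and Applications}. De Gruyter, second edition, 2012.

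\bibitem{Titchmarsh} E.~C. Titchmarsh. The zeros of certain integral functions. \emph{Proc. London Math. Soc.}, 25:283--302, 1926.

\bibitem{Toaldo} B.~Toaldo. Convolution-type derivatives, hitting-times of subordinators and time-changed $C_0$-semigroups. \emph{Potential Anal.}, 42:115--140, 2015.

\end{thebibliography}

\end{document}
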